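\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\dTV}{d_{\rm TV}}
\DeclareMathOperator{\supp}{supp}

\title[Entropic Optimal Transport on the line at zero temperature]{The zero-temperature limit\\ of Entropic Optimal Transport on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Entropic Optimal Transport in dimension $d=1$. For the linear cost $|x-y|$ the unregularized problem typically has infinitely many solutions, and it was an open problem whether the entropic plans converge, for arbitrary marginals, as the temperature $\eps$ tends to zero. We prove that they do, and we give a product formula for the limit. The convergence holds in fact for every submodular cost, in particular for every convex function of $x-y$, with no regularity assumption on the cost or on the marginals. It holds in total variation exactly when the limit is absolutely continuous with respect to the product of the marginals.

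We then turn to samples of size $N$. We show that the entropic plan between the empirical measures, and the Gibbs-distributed matching of the sample points, converge to this same plan when $N\to\infty$ and $\eps\to0$, whatever the relative speed of the two limits.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Entropic Optimal Transport (EOT) is the positive-temperature version of the optimal transport problem. Two probability measures have to be coupled so as to minimize a free energy, in which the average cost of the coupling competes with its entropy.

The model is widely used in computations, because it can be solved by matrix scaling \cite{Sinkhorn,Cuturi}. The temperature is then a small auxiliary parameter, and one would like to know which transport plan is being approximated.

In dimension $d=1$ the problem reads
\begin{equation}\label{eq:EOT}
\min_{\pi\in\Pi(\mu,\nu)}\ \int c\,d\pi+\eps\,\mathrm{KL}(\pi\,|\,\mu\otimes\nu)\,,
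\end{equation}
with the following ingredients:
\begin{itemize}
\item $\mu$ and $\nu$ are Borel probability measures on $\R$, with distribution functions $F$ and $G$, and $\Pi(\mu,\nu)$ is the set of their couplings, or \emph{plans};
\item $\eps>0$ is the \emph{temperature}, and $\mathrm{KL}$ is the relative entropy;
\item $c:\R^2\to\R$ is a Borel cost. We always assume it \emph{submodular}, that is,
\begin{equation}\label{eq:Delta}
\Delta(x,x';y,y'):=c(x,y')+c(x',y)-c(x,y)-c(x',y')\ \geq\ 0
\end{equation}
for $x\le x'$ and $y\le y'$. This covers $c=h(x-y)$ for every convex $h$. The main example is Monge's linear cost $c=|x-y|$.
\end{itemize}
If $c\ge0$ and $c\in L^1(\mu\otimes\nu)$, then \eqref{eq:EOT} has a unique minimizer $\pi_\eps$, and
\begin{equation}\label{eq:gibbs}
\frac{d\pi_\eps}{d(\mu\otimes\nu)}(x,y)=a_\eps(x)\,b_\eps(y)\,e^{-c(x,y)/\eps}
\end{equation}
for some Borel functions $a_\eps,b_\eps:\R\to(0,\infty)$ \cite[Theorem 4.2]{Nutz}. We only use \eqref{eq:gibbs}, so we call \emph{entropic plan} any coupling of this form, and we make no integrability assumption.

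The \emph{entropic selection problem} asks whether $\pi_\eps$ has a limit as $\eps\to0$. For continuous non-negative costs with finite transport cost, every limit point is an optimal plan \cite{BGN}. The question therefore concerns problems with many optimal plans, and the following is known:
\begin{itemize}
\item for finitely supported marginals, and more generally when some optimal plan has finite relative entropy, $\pi_\eps$ converges to the optimal plan of least relative entropy \cite{CSM}, \cite[Theorem 5.5]{Nutz};
\item for general costs and spaces the limit need not exist, as recently shown by Gw\'o\'zd\'z \cite{Gwozdz};
\item for the Euclidean distance in dimension $d>1$, selection has been established under regularity assumptions on the marginals \cite{AG,NZ};
\item for the linear cost in $d=1$, Di Marino and Louet \cite{DML} proved convergence for marginals with densities, under further regularity and integrability assumptions. Ley \cite{Ley} proposed a candidate limit for arbitrary marginals, and proved convergence when $\mu$ and $\nu$ are mutually singular. In general he showed that every limit point has a product property, called weak multiplicativity, and the convergence remained open.
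\end{itemize}
So three questions arise on the line:
\begin{enumerate}
\item does $\pi_\eps$ converge for every pair of marginals?
\item what is the limit, and how much of the answer is special to the linear cost?
\item is the same plan found from $N$ samples of each marginal, when $N\to\infty$ and $\eps\to0$ together?
\end{enumerate}
We settle all of them.

Our starting point is the work of Caracciolo, Erba and Sportiello \cite{CES} on the optimal matchings of $N$ white and $N$ black points with linear cost. They attach to each cut of the line a \emph{stack}, made of the points on its left that are matched on its right. By swapping the endpoints of two links, they prove that a matching is optimal if and only if all its stacks are monochromatic. They then observe that a closing point can take any element of the stack, without affecting the later choices, and this yields a product formula for the number of optimal matchings.

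We turn these facts into three properties of a coupling: monochromatic stacks, a swap inequality, and free choice inside a stack. Each of them passes to the limit $\eps\to0$, and together they determine the coupling. No expansion of the free energy is involved, and this is why no regularity is needed.

Several of our tools are classical. The description of submodular costs through masses of quadrants goes back to Hoeffding, see \cite{CSS}. The swap inequality is total positivity of order two, in the form for measures of \cite{BSS}, and the identity behind it is the cyclical invariance of \cite{BGN}. A four-rectangle argument for random permutations appears in \cite{SW}. Couplings that are restrictions of a product measure to a half-plane were studied by Kellerer \cite{Kellerer}, and product-limit formulas for them are familiar in the statistics of truncated data \cite{Woodroofe}.

\subsection{Summary of results}

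In Section~\ref{sec:states} we pass to quantile coordinates, where the marginals are uniform and the cost is summarized by a closed subset $\Sigma$ of the unit square. We define the \emph{zero-temperature states} of $\Sigma$, and we prove that there is at most one. It has the form
\[
\gamma_0=(\text{uniform measure on the diagonal over }Z)+a(s)\,b(t)\,\one_\Gamma(s,t)\,ds\,dt\,,
\]
where the closed set $Z\subset(0,1)$ and the open staircase region $\Gamma$ are read off from $\Sigma$. We call $\pi_0$ the corresponding coupling of $\mu$ and $\nu$.

In Section~\ref{sec:conv} we prove our main result, Theorem~\ref{thm:main}: for every submodular cost and all marginals,
\[
\dK(\pi_\eps,\pi_0)\to0\,,\qquad \dTV(\pi_\eps,\pi_0)\to|Z|\qquad\text{as }\eps\to0\,.
\]
Here $\dK$ is the uniform distance between joint distribution functions, so the first statement implies weak convergence, and $\dTV(\pi,\pi')=\sup_A|\pi(A)-\pi'(A)|$. The Lebesgue measure $|Z|$ is the mass of the part of $\pi_0$ that is singular with respect to $\mu\otimes\nu$. Theorem~\ref{thm:finite} gives the convergence to $\pi_0$ of empirical entropic plans and of random matchings, for any sequence of temperatures $\eps_N\to0$. It includes the uniformly random optimal matching.

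In Section~\ref{sec:linear} we compute $\pi_0$ for the linear cost. With $D=F-G$, and $x\le y$ such that $\inf_{[x,y]}D>0$, we find
\[
\pi_0\big((-\infty,x]\times(y,\infty)\big)=D(x)\,\exp\Big(-\int_{(x,y]}\frac{d\nu^{c}}{D}\Big)\prod_{x<z\le y}\frac{D(z)}{D(z)+\nu(\{z\})}\,,
\]
where $\nu^c$ is the atomless part of $\nu$. We also show that the transport cost of $\pi_\eps$ never exceeds the optimal one by more than $\eps$.

We do not treat concave functions of $|x-y|$, nor higher dimensions, and we give no rate of convergence for the plans.

\section{Zero-temperature states}\label{sec:states}

\subsection{Stacks on the unit square}

Let $f(s)=\inf\{x:F(x)\ge s\}$ and $g(t)=\inf\{y:G(y)\ge t\}$ be the quantile functions, for $s,t\in(0,1)$. They are non-decreasing, they send the Lebesgue measure to $\mu$ and $\nu$, and $f(s)\le x$ if and only if $s\le F(x)$. The cost $\hat c(s,t)=c(f(s),g(t))$ is submodular on $\square=(0,1)^2$.

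By \emph{rectangle} we mean a set $Q=[s,s']\times[t,t']\subset\square$ with $s<s'$ and $t<t'$. Its \emph{swap gain} is
\[
\delta(Q)=\Delta\big(f(s),f(s');g(t),g(t')\big)\ \ge\ 0\,.
\]
The function $\delta$ is additive under subdivision by a grid, hence monotone under inclusion. We call $Q$ \emph{flat} if $\delta(Q)=0$. On a flat rectangle, $\hat c$ is the sum of a function of $s$ and a function of $t$. Define
\begin{equation}\label{eq:Sigma}
\Sigma=\{\text{points of }\square\text{ that lie in the interior of no flat rectangle}\}\,.
\end{equation}
This set is closed in $\square$. A rectangle disjoint from $\Sigma$ is flat: by compactness, a fine grid cuts it into pieces that are contained in flat rectangles.

A \emph{copula} is a probability measure $\gamma$ on $[0,1]^2$ with uniform marginals. It gives no mass to horizontal or vertical lines, so endpoints of intervals will be immaterial. Its \emph{stack} at $(s,t)$ is described by the two masses
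\[
k^+(s,t)=\gamma([0,s]\times[t,1])\,,\qquad k^-(s,t)=\gamma([s,1]\times[0,t])\,.
\]
The marginal constraints give
\begin{equation}\label{eq:flux}
k^+(s,t)-k^-(s,t)=s-t\,.
\end{equation}
At the point $(F(z),G(z))$, these are the white and the black content of the stack of \cite{CES} at the cut $z$. For two intervals, we write $I\le I'$ if $\sup I\le\inf I'$.

\begin{definition}\label{def:state}
A copula $\gamma$ is a \emph{zero-temperature state} if the following hold.
\begin{itemize}
\item[(S1)] \emph{Monochromatic stacks:} $k^+k^-=0$ at every point of $\Sigma$.
\item[(S2)] \emph{Swap inequality:} for all intervals $I\le I'$ and $J\le J'$ in $[0,1]$,
\begin{equation}\label{eq:swap}
\gamma(I\times J')\,\gamma(I'\times J)\ \le\ \gamma(I\times J)\,\gamma(I'\times J')\,.
\end{equation}
\item[(S3)] \emph{Free choice:} the restriction of $\gamma$ to any rectangle disjoint from $\Sigma$ is a product measure, possibly zero.
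\end{itemize}
\end{definition}

Conditions (S1) and (S3) alone are not enough. Take the linear cost, $\mu$ uniform on $[0,2]$ and $\nu$ uniform on $[1,3]$, so that $\Sigma=\{t=s-\frac12\}$. The plan that leaves the common mass in place, and sends $[0,1]$ to $[2,3]$ independently, satisfies both conditions. It is excluded by Lemma~\ref{lem:density} below, which rests on (S2).

\subsection{Characterization of zero-temperature states}

For $(s,t)\in\square$, let $T(s,t)$ be the closed triangle with vertices $(s,t)$, $(s,s)$ and $(t,t)$. Set
\begin{equation}\label{eq:Gamma}
\Gamma=\{(s,t)\in\square:\ T(s,t)\cap\Sigma=\varnothing\}\,,\qquad Z=\{s\in(0,1):\ (s,s)\in\Sigma\}\,.
\end{equation}
We call \emph{blocks} the connected components of $(0,1)\setminus Z$. The following facts are immediate from the definitions:
\begin{itemize}
\item $\Gamma$ is open and disjoint from $\Sigma$, and it contains $(s,s)$ exactly when $s\notin Z$;
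\item if $(s,t)\in\Gamma$ then $T(s,t)\subset\Gamma$, so the horizontal and vertical sections of $\Gamma$ are intervals;
\item if $(s,t)\in\Gamma$ then $s$ and $t$ belong to the same block.
\end{itemize}
In the next three lemmas, $\gamma$ is a zero-temperature state.

\begin{lemma}\label{lem:density}
Outside the diagonal, $\gamma$ has a density, which is at most $1/|s-t|$.
\end{lemma}
\begin{proof}
Let $I=[s_1,s_2]$ and $J=[t_1,t_2]$ with $s_2<t_1$. Apply \eqref{eq:swap} to the pairs $I\le[s_2,1]$ and $[0,t_1]\le J$. This gives
\[
\gamma(I\times J)\,k^-(s_2,t_1)\ \le\ \gamma(I\times[0,t_1])\,\gamma([s_2,1]\times J)\ \le\ |I|\,|J|\,.
\]
By \eqref{eq:flux}, $k^-(s_2,t_1)\ge t_1-s_2$. This proves the claim above the diagonal, and the other side is symmetric.
\end{proof}

\begin{lemma}\label{lem:carried}
The measure $\gamma$ is carried by the union of $\Gamma$ and the diagonal.
\end{lemma}
\begin{proof}
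Let $E$ be the set of points $(s,t)\in(\square\cap\supp\gamma)\setminus\Gamma$ with $s<t$. For such a point there is $(u,v)\in\Sigma$ with $s\le u\le v\le t$. By \eqref{eq:flux} we have $k^+(u,v)\le k^-(u,v)$, so (S1) gives $k^+(u,v)=0$. Hence no point $(s-h,t+h)\in\square$ with $h>0$ belongs to $\supp\gamma$.

It follows that $E$ meets each line $s+t=\mathrm{const}$ at most once. So $E$ has zero area, and $\gamma(E)=0$ by Lemma~\ref{lem:density}. The region $s>t$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:support}
We have $\Gamma\subset\supp\gamma$.
\end{lemma}
\begin{proof}
We first show that $\supp\gamma$ contains the diagonal. Cut $[0,1]$ into three consecutive intervals $I_1,I_2,I_3$ with $|I_2|=h>0$, and put $m_{ij}=\gamma(I_i\times I_j)$. Suppose that $m_{22}=0$. Then (S2) gives $m_{12}m_{21}=m_{23}m_{32}=0$, while the marginals give $m_{21}+m_{23}=m_{12}+m_{32}=h$. Up to exchanging the two coordinates, this forces
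\[
m_{12}=m_{23}=h\,,\qquad m_{21}=m_{32}=0\,.
\]
By (S2) again, $m_{12}m_{31}\le m_{11}m_{32}=0$, so $m_{31}=0$. But then $\gamma([0,1]\times I_1)=m_{11}$ and $\gamma(I_1\times[0,1])\ge m_{11}+h$. This is impossible, as both must equal $|I_1|$.

Next, suppose that a rectangle $Q\subset\Gamma$ has its lower-left and upper-right corners in $\supp\gamma$. By (S3), $\gamma$ is a product on a slightly larger rectangle, so the other two corners of $Q$ are in $\supp\gamma$ as well.

Now fix $(s_0,t_0)\in\Gamma$, say with $s_0<t_0$. Choose $h>0$ such that $[s,s+h]^2\subset\Gamma$ for all $s\in[s_0,t_0]$, and let $(s,t)\in T(s_0,t_0)$. If $0<t-s\le h$, the square $[s,t]^2$ shows that $(s,t)\in\supp\gamma$. If $t-s>h$, the rectangle $[s,s+\frac h2]\times[t-\frac h2,t]$ lies in $T(s_0,t_0)$. At its lower-left and upper-right corners the difference of the coordinates is $t-s-\frac h2$. By induction on $\lceil 2(t-s)/h\rceil$, all of $T(s_0,t_0)$ lies in $\supp\gamma$.
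\end{proof}

Let $\lambda_Z$ be the image of the Lebesgue measure on $Z$ under $s\mapsto(s,s)$. We can now describe the states.

\begin{proposition}\label{prop:form}
Every zero-temperature state has the form
\begin{equation}\label{eq:form}
\gamma=\lambda_Z+a(s)\,b(t)\,\one_\Gamma(s,t)\,ds\,dt
\end{equation}
for some Borel functions $a,b:(0,1)\setminus Z\to(0,\infty)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:carried}, $\gamma$ is the sum of its restrictions to $\Gamma$ and to $\{(s,s):s\in Z\}$. The first marginals of these two parts are carried by $(0,1)\setminus Z$ and by $Z$. Since they add up to the Lebesgue measure, the second part is $\lambda_Z$.

Let $Q=I\times J\subset\Gamma$ be a rectangle. Choose intervals $I_-\le I\le I_+$ such that $I_\pm\times J$ are rectangles in $\Gamma$. By Lemma~\ref{lem:support}, $\gamma(I_\pm\times J)>0$. Let $J_-=[0,\min J]$ and $J_+=[\max J,1]$. For every interval $I_0\subset I$ and both signs, (S2) gives
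\[
\gamma(I_0\times J_\pm)\,\gamma(I_\pm\times J)\ \le\ \gamma(I_0\times J)\,\gamma(I_\pm\times J_\pm)\ \le\ \gamma(I_0\times J)\,.
\]
As the masses of $I_0\times J_-$, $I_0\times J$ and $I_0\times J_+$ add up to $|I_0|$, we obtain
\[
\gamma(I_0\times J)\ \le\ |I_0|\ \le\ \gamma(I_0\times J)\Big(1+\frac1{\gamma(I_-\times J)}+\frac1{\gamma(I_+\times J)}\Big)\,.
\]
So the first marginal of $\gamma|_Q$ has a density bounded away from $0$ and $\infty$, and the same holds for the second one.

Together with (S3), this shows that $\gamma$ has a positive density $p$ on $\Gamma$, and that on each rectangle in $\Gamma$ the function $\log p$ is a.e.\ the sum of a function of $s$ and a function of $t$. For each block $B$, Lemma~\ref{lem:glue} of Appendix~\ref{app:glue} turns these local decompositions into a single one on $\Gamma\cap B^2$. This gives \eqref{eq:form}.
\end{proof}

The last step is a version of the classical uniqueness argument for Schr\"odinger's system, which needs no finiteness of the entropy.

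\begin{proposition}\label{prop:unique}
At most one copula has the form \eqref{eq:form}.
\end{proposition}
\begin{proof}
Take two of them, with densities $p$ and $p'$ on $\Gamma$. Then $p'=p\,e^{u(s)-v(t)}$ for real-valued Borel functions $u$ and $v$. Since $p$ and $p'$ have the same marginals,
\[
0=\int_\Gamma\big(\arctan u(s)-\arctan v(t)\big)(p'-p)=\int_\Gamma\big(\arctan u(s)-\arctan v(t)\big)\big(e^{u(s)-v(t)}-1\big)\,p\,.
\]
The last integrand is positive wherever $u(s)\neq v(t)$, and zero elsewhere. Hence $p'=p$ a.e.
\end{proof}

\section{Convergence properties of $\pi_\eps$}\label{sec:conv}

\subsection{The limit $\eps\to0$ at fixed marginals}

We begin with a countable list of conditions that imply Definition~\ref{def:state}. A \emph{frame} is a quadruple of compact non-degenerate intervals $I,I',J,J'\subset(0,1)$ with rational endpoints, such that $\max I<\min I'$ and $\max J<\min J'$. Its inner and outer rectangles are
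\[
Q_{\rm in}=[\max I,\min I']\times[\max J,\min J']\,,\qquad Q_{\rm out}=[\min I,\max I']\times[\min J,\max J']\,.
\]
By monotonicity, for $s\in I$, $s'\in I'$, $t\in J$ and $t'\in J'$,
\begin{equation}\label{eq:sandwich}
\delta(Q_{\rm in})\le\delta([s,s']\times[t,t'])\le\delta(Q_{\rm out})\,.
\end{equation}
Given a frame and a measure $\gamma$, write $L(\gamma)$ and $R(\gamma)$ for the left and the right side of \eqref{eq:swap}.

\begin{lemma}\label{lem:frames}
A copula $\gamma$ is a zero-temperature state if, for every frame,
\begin{equation}\label{eq:frames}
L(\gamma)\le R(\gamma)\,,\qquad L(\gamma)=0\ \text{ if }\delta(Q_{\rm in})>0\,,\qquad L(\gamma)=R(\gamma)\ \text{ if }\delta(Q_{\rm out})=0\,.
\end{equation}
\end{lemma}
\begin{proof}
The mass $\gamma(I\times J)$ is continuous in the endpoints of $I$ and $J$, so the first condition gives (S2).

If $(s,t)\in\Sigma$, let $I,I',J,J'$ increase to $(0,s),(s,1),(0,t),(t,1)$. The point $(s,t)$ is interior to $Q_{\rm in}$, so $\delta(Q_{\rm in})>0$, and in the limit we get (S1).

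Finally, a rectangle $Q$ disjoint from $\Sigma$ is flat. Cut it into four parts at an arbitrary interior point, and call $m_{ij}$ their masses, with $i,j\in\{1,2\}$. Approximating from inside by frames, we get $m_{12}m_{21}=m_{11}m_{22}$. Equivalently, $m_{11}\,\gamma(Q)=(m_{11}+m_{12})(m_{11}+m_{21})$. So the distribution function of $\gamma|_Q$ factorizes, which is (S3).
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\eps_n\to0$ with $\eps_n>0$. Let $\gamma_n$ be probability measures on $\square$ whose marginals $\lambda_n,\lambda_n'$ converge weakly to the Lebesgue measure, and suppose that
\[
\gamma_n=a_n(s)\,b_n(t)\,e^{-\hat c(s,t)/\eps_n}\,\lambda_n(ds)\,\lambda_n'(dt)\,.
\]
Then every weak limit point of $(\gamma_n)$ on $[0,1]^2$ is a zero-temperature state.
\end{proposition}
\begin{proof}
The density $p_n$ of $\gamma_n$ with respect to $\lambda_n\otimes\lambda'_n$ satisfies, for $s<s'$ and $t<t'$,
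\begin{equation}\label{eq:exchange}
p_n(s,t')\,p_n(s',t)=e^{-\delta([s,s']\times[t,t'])/\eps_n}\,p_n(s,t)\,p_n(s',t')\,.
\end{equation}
Integrate over a frame and use \eqref{eq:sandwich}. We obtain
\[
e^{-\delta(Q_{\rm out})/\eps_n}R(\gamma_n)\ \le\ L(\gamma_n)\ \le\ e^{-\delta(Q_{\rm in})/\eps_n}R(\gamma_n)\,.
\]
A limit point is a copula, so it gives no mass to the boundaries of rectangles. Hence $L$ and $R$ pass to the limit, and \eqref{eq:frames} follows.
\end{proof}

\begin{corollary}\label{cor:unique}
There is exactly one zero-temperature state $\gamma_0$, and it is the only copula of the form \eqref{eq:form}. In Proposition~\ref{prop:limit}, $\dK(\gamma_n,\gamma_0)\to0$.
\end{corollary}
\begin{proof}
Take $\lambda_n=\lambda_n'$ uniform on $\{i/(n+1):1\le i\le n\}$, and $\eps_n=1/n$. A matrix with positive entries can be made doubly stochastic by rescaling rows and columns \cite{Sinkhorn}, so measures $\gamma_n$ as above exist. By compactness, a state exists. Uniqueness follows from Propositions~\ref{prop:form} and~\ref{prop:unique}.

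Any sequence as in Proposition~\ref{prop:limit} therefore converges weakly to $\gamma_0$. Since $\gamma_0$ has a continuous distribution function, the distribution functions converge uniformly.
\end{proof}

We define the \emph{selected plan} $\pi_0\in\Pi(\mu,\nu)$ as the image of $\gamma_0$ under $(s,t)\mapsto(f(s),g(t))$. Note that it depends on $c$ only through the zero set of $\Delta$.

\begin{theorem}\label{thm:main}
Let $c$ be a Borel submodular cost, let $\mu$ and $\nu$ be arbitrary probability measures on $\R$, and let $\pi_\eps$ be entropic plans. Then, as $\eps\to0$,
\[
\dK(\pi_\eps,\pi_0)\to0\qquad\text{and}\qquad\dTV(\pi_\eps,\pi_0)\to|Z|\,.
\]
Moreover, $|Z|$ is the mass of the singular part of $\pi_0$ with respect to $\mu\otimes\nu$. In particular, $\pi_\eps\to\pi_0$ in total variation if and only if $\pi_0\ll\mu\otimes\nu$.
\end{theorem}
\begin{proof}
Let $\gamma_\eps$ be the measure on $\square$ with density $p_\eps=a_\eps(f(s))\,b_\eps(g(t))\,e^{-\hat c(s,t)/\eps}$. It is a copula, and its image under $(f,g)$ is $\pi_\eps$. Whenever $\pi$ is the image of $\gamma$,
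\begin{equation}\label{eq:cdf}
\pi\big((-\infty,x]\times(-\infty,y]\big)=\gamma\big((0,F(x)]\times(0,G(y)]\big)\,.
\end{equation}
So the first claim follows from Corollary~\ref{cor:unique}.

For the second claim, fix a sequence $\eps\to0$, and let $p_0=a\,b\,\one_\Gamma$ be the density in \eqref{eq:form}. By \eqref{eq:exchange}, $\gamma_\eps$ satisfies (S2). Apply (S2) with two adjacent intervals $I,I'$ of equal length, and with $J=[0,t]$, $J'=[t,1]$. This gives $\gamma_\eps(I'\times J)\le\gamma_\eps(I\times J)$, so the continuous function $s\mapsto\gamma_\eps([0,s]\times[0,t])$ is concave.

When concave functions converge, their derivatives converge almost everywhere. Hence, for each interval $J$, the density $\alpha_\eps^J$ of $\gamma_\eps(ds\times J)$ converges a.e.\ to $\alpha_0^J$. The same holds for the density $\beta^I_\eps$ of $\gamma_\eps(I\times dt)$. A rectangle $Q=I\times J\subset\Gamma$ is flat, so $\gamma_\eps$ is a product on it, as is $\gamma_0$. Therefore, a.e.\ on $Q$,
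\[
p_\eps(s,t)=\frac{\alpha^J_\eps(s)\,\beta^I_\eps(t)}{\gamma_\eps(Q)}\ \longrightarrow\ \frac{\alpha^J_0(s)\,\beta^I_0(t)}{\gamma_0(Q)}=p_0(s,t)\,.
\]
Thus $p_\eps\to p_0$ a.e.\ on $\Gamma$, and dominated convergence gives
\[
\dTV(\pi_\eps,\pi_0)\le\dTV(\gamma_\eps,\gamma_0)=|Z|+\int(p_0-p_\eps)_+\ \longrightarrow\ |Z|\,.
\]

The image of $p_0\,ds\,dt$ is absolutely continuous with respect to $\mu\otimes\nu$. It remains to see that the image of $\lambda_Z$ is singular. If $f$ or $g$ is constant near $s$, then small rectangles around $(s,s)$ are flat, and $s\notin Z$. So, for all but countably many $s\in Z$, neither is $f(s)$ an atom of $\mu$, nor is $g(s)$ an atom of $\nu$. For these $s$ we have $F(f(s))=s$. Hence the image of $\lambda_Z$ is carried by
\[
\{(x,y):\ 0<F(x)<1,\ y=g(F(x)),\ \nu(\{y\})=0\}\,,
\]
which is $\mu\otimes\nu$-null by Fubini's theorem. Since $\pi_\eps\ll\mu\otimes\nu$, this also gives $\dTV(\pi_\eps,\pi_0)\ge|Z|$.
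\end{proof}

\subsection{The joint limit with samples of size $N$}

Let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be independent samples from $\mu$ and $\nu$, and let $\mu_N,\nu_N$ be the empirical measures of the first $N$ points. There are two natural ways of putting this system at temperature $\eps$. One is the entropic plan $\pi_{N,\eps}$ between $\mu_N$ and $\nu_N$. The other is the Gibbs measure of the assignment problem,
\[
P_{N,\eps}(\sigma)\propto e^{-H_N(\sigma)/\eps}\,,\qquad H_N(\sigma)=\sum_{i=1}^Nc(x_i,y_{\sigma(i)})\,,\qquad\sigma\in\mathfrak S_N\,.
\]
We let $P_{N,0}$ be the uniform measure on the optimal matchings. A matching $\sigma$ defines the plan $\pi^\sigma$ that gives mass $1/N$ to each pair $(x_i,y_{\sigma(i)})$.

\begin{theorem}\label{thm:finite}
Let $c,\mu,\nu$ be as in Theorem~\ref{thm:main}. Almost surely, the following hold for every sequence $\eps_N\to0$:
\begin{itemize}
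\item[(i)] if $\eps_N>0$, then $\dK(\pi_{N,\eps_N},\pi_0)\to0$;
\item[(ii)] if $\eps_N\ge0$ and $\sigma$ is drawn from $P_{N,\eps_N}$, then $\dK(\pi^\sigma,\pi_0)\to0$ in probability.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $x_i=f(s_i)$ and $y_j=g(t_j)$, with $s_i$ and $t_j$ independent and uniform on $(0,1)$. Almost surely the empirical measures of the $s_i$ and of the $t_j$ converge to the Lebesgue measure, and we fix such a realization. Lifting $\pi_{N,\eps_N}$ to the points $(s_i,t_j)$ gives a sequence as in Proposition~\ref{prop:limit}. So (i) follows from Corollary~\ref{cor:unique} and \eqref{eq:cdf}.

For (ii), let $\gamma^\sigma$ give mass $1/N$ to each point $(s_i,t_{\sigma(i)})$. It is a random element of the compact metrizable space $\mathcal P$ of probability measures on $[0,1]^2$. Consider a subsequence along which it converges in law. The limit $\gamma$ is a random copula, and we claim that it satisfies \eqref{eq:frames} almost surely.

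Fix a frame. The quantity $N^2L(\gamma^\sigma)$ counts the pairs $(i,i')$ such that
\[
(s_i,t_{\sigma(i)})\in I\times J'\,,\qquad(s_{i'},t_{\sigma(i')})\in I'\times J\,.
\]
Let $\sigma'$ be obtained from $\sigma$ by swapping the partners of $i$ and $i'$. The map $(\sigma,i,i')\mapsto(\sigma',i,i')$ is a bijection onto the triples counted by $N^2R(\gamma^{\sigma'})$. By \eqref{eq:sandwich},
\[
\delta(Q_{\rm in})\le H_N(\sigma)-H_N(\sigma')\le\delta(Q_{\rm out})\,.
\]
Hence $P_{N,\eps_N}(\sigma)\le\theta_NP_{N,\eps_N}(\sigma')$. Here $\theta_N=1$ if $\delta(Q_{\rm in})=0$, and otherwise $\theta_N=e^{-\delta(Q_{\rm in})/\eps_N}$, read as $0$ when $\eps_N=0$. If $\delta(Q_{\rm out})=0$, the two probabilities are equal.

Let $\varphi\ge0$ be continuous on $\mathcal P$. As $\dTV(\gamma^\sigma,\gamma^{\sigma'})\le2/N$, uniform continuity gives $\varphi(\gamma^\sigma)=\varphi(\gamma^{\sigma'})+o(1)$, uniformly in the triple. Summing over the triples, we find
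\[
\mathbb E\big[\varphi(\gamma^\sigma)L(\gamma^\sigma)\big]\le\theta_N\,\mathbb E\big[\varphi(\gamma^\sigma)R(\gamma^\sigma)\big]+o(1)\,,
\]
with equality, and $\theta_N=1$, if $\delta(Q_{\rm out})=0$. The functions $L$ and $R$ are bounded, and continuous at every copula. So these relations pass to the limit, with $\theta_N\to0$ if $\delta(Q_{\rm in})>0$. Since $\varphi$ is arbitrary, \eqref{eq:frames} holds almost surely for the chosen frame.

There are countably many frames, so $\gamma=\gamma_0$ almost surely by Lemma~\ref{lem:frames} and Corollary~\ref{cor:unique}. Thus $\gamma^\sigma\to\gamma_0$ weakly in probability. As before, this implies convergence in $\dK$, and we conclude by \eqref{eq:cdf}.
\end{proof}

\section{Explicit results for the linear cost}\label{sec:linear}

\noindent
In this section $c(x,y)=|x-y|$ and $D=F-G$. From $|x-y|=\int(\one_{x\le z}-\one_{y\le z})^2\,dz$ we get
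\begin{equation}\label{eq:overlap}
\Delta(x,x';y,y')=2\,\big|[x,x']\cap[y,y']\big|\,.
\end{equation}

\subsection{A product formula for the selected plan}

Let $(X,Y)$ have law $\pi_0$, and put $K(x,y)=\mathbb P(X\le x,\,Y>y)$ for $x\le y$. The formula below extends to arbitrary marginals the form found, under their respective assumptions, in \cite{DML,Kellerer}.

\begin{theorem}\label{thm:linear}
For arbitrary $\mu$ and $\nu$, we have $K(x,y)=0$ if $\inf_{[x,y]}D\le0$, and otherwise
\begin{equation}\label{eq:product}
K(x,y)=D(x)\,\exp\Big(-\int_{(x,y]}\frac{d\nu^{c}}{D}\Big)\prod_{x<z\le y}\frac{D(z)}{D(z)+\nu(\{z\})}\,.
\end{equation}
The same formulas, with $\mu$ and $\nu$ exchanged, give $\mathbb P(Y\le x,\,X>y)$. Together they determine $\pi_0$.
\end{theorem}
\begin{proof}
We first translate (S1) and (S3) to the line. If $s<F(z)<s'$ and $t<G(z)<t'$, then $f(s),g(t)\le z<f(s'),g(t')$. By \eqref{eq:overlap}, the point $(F(z),G(z))$ belongs to $\Sigma$ whenever it lies in $\square$. On the boundary of $\square$, one of $k^\pm$ vanishes trivially. So (S1) and \eqref{eq:flux} give, for every $z$,
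\begin{equation}\label{eq:mono}
\mathbb P(X\le z<Y)=D(z)_+\,,\qquad\mathbb P(Y\le z<X)=D(z)_-\,.
\end{equation}
On $(0,F(z))\times(G(z-),1)$ we have $f\le z\le g$, so this open set is disjoint from $\Sigma$. By (S3),
\begin{equation}\label{eq:free}
\pi_0\text{ restricted to }(-\infty,z]\times[z,\infty)\text{ is a product measure.}
\end{equation}
Also, $\pi_0$ inherits \eqref{eq:swap} for disjoint ordered intervals, because $f$ and $g$ are monotone.

By \eqref{eq:mono}, $K(x,y)\le D(z)_+$ for all $z\in[x,y]$, which proves the first claim. Assume now that $D\ge d>0$ on $[x,y]$, and put $u(z)=K(x,z)$, so that $u(x)=D(x)$. On $(x,y]$ the measure $-du=\mathbb P(X\le x,\,Y\in dz)$ is dominated by $\nu$. Call $r$ its density. We claim that
\begin{equation}\label{eq:hazard}
r(z)=\frac{u(z-)}{D(z)+\nu(\{z\})}\qquad\text{for $\nu$-a.e.\ }z\in(x,y]\,.
\end{equation}

If $z$ is an atom of $\nu$, then \eqref{eq:mono} gives $\mathbb P(X\le z,\,Y=z)=\nu(\{z\})$ and $\mathbb P(X\le z\le Y)=D(z)+\nu(\{z\})$. So \eqref{eq:hazard} follows from \eqref{eq:free}.

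Otherwise we may discard the countably many atoms of $\mu$. Let $I=(v,w]$ be the interval containing $z$ in a dyadic subdivision of $(x,y]$. By \eqref{eq:free} at $v$, and \eqref{eq:mono} at $v$ and $w$,
\[
\mathbb P(X\le x,\,Y\in I)=\frac{u(v)}{D(v)}\,\mathbb P(X\le v,\,Y\in I)=\frac{u(v)}{D(v)}\,\big(\nu(I)-\pi_0(I\times I)\big)\,.
\]
The swap inequality for $(-\infty,v]\le I$ and $I\le(w,\infty)$ gives $\pi_0(I\times I)\,K(v,w)\le\mu(I)\,\nu(I)$. Moreover $K(v,w)\ge D(v)-\nu(I)\ge d-\nu(I)$. As $I$ shrinks to $z$, both $\mu(I)$ and $\nu(I)$ tend to zero, so $\pi_0(I\times I)=o(\nu(I))$. Dividing by $\nu(I)$, and using martingale convergence and the continuity of $D$ at $z$, we obtain \eqref{eq:hazard}.

Thus $u(z)=D(x)-\int_{(x,z]}u(w-)\,\Lambda(dw)$, for the finite measure $\Lambda(dw)=\nu(dw)/(D(w)+\nu(\{w\}))$. This linear equation has a unique bounded solution, the product integral \cite{GJ}
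\[
u(z)=D(x)\,e^{-\Lambda^c((x,z])}\prod_{x<w\le z}\big(1-\Lambda(\{w\})\big)\,,
\]
which is \eqref{eq:product}. The argument is symmetric in $\mu$ and $\nu$. Finally, for $x\le y$ the joint distribution function equals $F(x)-K(x,y)$ at $(x,y)$, and it is recovered symmetrically at $(y,x)$.
\end{proof}

In words, the mass that moves to the right forms a stack of height $D$, and $\nu$ removes mass from it uniformly at random. For $2N$ distinct points of mass $1/N$, a black point that meets a white stack of $\bar h$ elements contributes the factor $1-1/\bar h$ to \eqref{eq:product}. This is the probability that a given element survives the choice made at that point in \cite[Lemma 1]{CES}. So in this case the selected plan is the average of all the optimal matchings.

\subsection{The excess cost at positive temperature}

The optimal cost is $\int|D|\,dz$. The swap identity also measures how far the stacks of $\pi_\eps$ are from being monochromatic.

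\begin{proposition}\label{prop:cost}
For all $\mu$, $\nu$ and $\eps>0$, an entropic plan satisfies $\int|x-y|\,d\pi_\eps\le\int|D|\,dz+\eps$.
\end{proposition}
\begin{proof}
Let $\kappa^+(z)=\pi_\eps(x\le z<y)$ and $\kappa^-(z)=\pi_\eps(y\le z<x)$. Since $\kappa^+-\kappa^-=D$,
\[
\int|x-y|\,d\pi_\eps=\int(\kappa^++\kappa^-)\,dz=\int|D|\,dz+2\int\min(\kappa^+,\kappa^-)\,dz\,.
\]
For $x,y\le z<x',y'$, formula \eqref{eq:overlap} reads $\Delta=2(z-x\vee y)+2(x'\wedge y'-z)$. Swapping the endpoints in the product $\kappa^+\kappa^-$, as in \eqref{eq:exchange}, gives $\kappa^+(z)\,\kappa^-(z)=A(z)\,B(z)$, where
\[
A(z)=\int_{x\vee y\le z}e^{-2(z-x\vee y)/\eps}\,d\pi_\eps\,,\qquad B(z)=\int_{x\wedge y>z}e^{-2(x\wedge y-z)/\eps}\,d\pi_\eps\,.
\]
Hence $2\min(\kappa^+,\kappa^-)\le2\sqrt{AB}\le A+B$. By Fubini's theorem, $\int A\,dz=\int B\,dz=\eps/2$.
\end{proof}

No bound that is uniform in the marginals can hold for the plans themselves. Take $\mu=\frac12(\delta_0+\delta_{1+\eta})$ and $\nu=\frac12(\delta_1+\delta_2)$, with $0<\eta<1$. The only swap has gain $2\eta$. So $\pi_0$ is the ordered matching, while for fixed $\eps$ the plan $\pi_\eps$ approaches the independent coupling as $\eta\to0$.

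\appendix

\section{The gluing lemma needed in Section~\ref{sec:states}}\label{app:glue}

\begin{lemma}\label{lem:glue}
Let $B\subset(0,1)$ be an open interval. Let $\Omega\subset B^2$ be an open set that contains the diagonal of $B^2$, and whose horizontal and vertical sections are intervals. Let $w:\Omega\to\R$ be such that, on each rectangle $Q\subset\Omega$, we have $w=u_Q(s)+v_Q(t)$ a.e., with $u_Q$ and $v_Q$ Borel. Then $w=u(s)+v(t)$ a.e.\ on $\Omega$, for some Borel functions $u,v:B\to\R$.
\end{lemma}
\begin{proof}
Let $Q=I\times J$ and $Q'=I'\times J'$ be rectangles in $\Omega$. If their interiors meet, then $u_Q-u_{Q'}$ is a.e.\ constant on $I\cap I'$, by Fubini's theorem.

The same conclusion holds without this assumption. Indeed, let $s$ be interior to $I\cap I'$. The vertical section of $\Omega$ at $s$ is an interval, and $\Omega$ is open. So there is a rectangle $I''\times J''\subset\Omega$ with $s$ interior to $I''$ and $J''\supset J\cup J'$. Comparing both $Q$ and $Q'$ with it, we see that $u_Q-u_{Q'}$ is a.e.\ constant near $s$. By connectedness, it is a.e.\ constant on $I\cap I'$.

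Choose an increasing sequence $(z_n)_{n\in\mathbb Z}$, tending to the two endpoints of $B$, such that every square $Q_n=[z_n,z_{n+2}]^2$ lies in $\Omega$. Starting from $n=0$, add constants to the functions $u_{Q_n}$ so that consecutive ones agree a.e.\ on their common interval. They then define a function $u$ on $B$. By the previous paragraph, $u-u_Q$ is a.e.\ constant on $I$ for every rectangle $Q=I\times J\subset\Omega$. Construct $v$ in the same way.

Then $w-u-v$ is a.e.\ constant on each rectangle in $\Omega$. The set $\Omega$ is connected, since each of its points is joined to the diagonal by a vertical segment. So the constant is the same on all rectangles, and we absorb it into $u$.
\end{proof}

\end{document}
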